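\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Geom}{\mathrm{Geom}}
\newcommand{\hsai}{\mathcal{A}^{\mathrm{hs};\infty}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\title[Pinning with general boundary weights]{Pinning in half-space geometric last passage percolation with general boundary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

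\begin{document}

\begin{abstract}
We consider symmetrized last passage percolation with geometric bulk weights and i.i.d.\ diagonal weights of an arbitrary law $\nu$. For a fixed non-critical geometric $\nu$, Das, Dimitrov and Yang showed that the associated line ensemble, with its top curve removed in the supercritical case, converges on one side of the diagonal to the pinned half-space Airy line ensemble.

We find all laws $\nu$ for which this conclusion holds, and we prove it jointly on both sides of the diagonal. The full ensemble converges if and only if $\nu$ is subcritical and has tail $o(x^{-3})$. The ensemble without its top curve converges if and only if $\nu$ is supercritical. For geometric $\nu$ we also let the boundary parameter depend on the system size, anywhere outside the critical window.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

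\subsection{Half-space last passage percolation with general boundary weights}
Our model is specified by a number $q\in(0,1)$ and a probability measure $\nu$ on $[0,\infty)$. Let $W=(w_{i,j})_{i,j\ge1}$ be a symmetric array whose entries with $i\ge j$ are independent. The \emph{bulk weights} $w_{i,j}$, $i>j$, have law $\Geom(q^2)$, where $\Geom(a)$ gives mass $(1-a)a^s$ to $s\in\mathbb Z_{\ge0}$. The \emph{boundary weights} $d_z=w_{z,z}$ have law $\nu$.

We call the points $(i,j)$ \emph{cells}, order them coordinatewise, and write $W(S)$ for the total weight of a set of cells $S$. With $\iv{a,b}=[a,b]\cap\mathbb Z$, put
\begin{align*}
G_k(m,n)&=\max\{W(S): S\subseteq\iv{1,m}\times\iv{1,n}\text{ is a union of $k$ chains}\},\\
\lambda_k(m,n)&=G_k(m,n)-G_{k-1}(m,n).
\end{align*}
As the weights are non-negative, $G_k$ is the usual last passage time for $k$ disjoint up-right paths. By Greene's theorem \cite{Gre74}, the $\lambda_k(m,n)$ are the rows of the RSK shape, so they decrease in $k$ and increase in $m$ and $n$. After linear interpolation, the functions $\lambda_k(\cdot,n)$ form a line ensemble. A superscript $0$ always refers to the array with the same bulk weights and with zeros on the diagonal.

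By the superadditive ergodic theorem, the time constant
\begin{equation}\label{Eq.g}
g(\nu)=\lim_{n\to\infty}n^{-1}G_1(n,n)=\sup_{n\ge1}n^{-1}\EE G_1(n,n)\in[h,\infty],\qquad h:=g(\delta_0)=\frac{2q}{1-q},
\end{equation}
exists almost surely. It defines the phases of the model.

\begin{definition}
The law $\nu$ is \emph{supercritical} if $g(\nu)>h$. It is \emph{subcritical} if, for some $\beta>0$, the law of $(1+\beta)d_1$ has time constant $h$. Otherwise it is \emph{critical}.
\end{definition}

We summarize what is known near the diagonal.

\smallskip\noindent{\bf Geometric boundary weights.} For $\nu=\Geom(cq)$ with $c\in[0,q^{-1})$ the model is exactly solvable. Baik and Rains \cite{BR01a,BR01b,BR01c} located its phase transition at $c=1$ and found the fluctuations of $G_1(N,N)$. Dimitrov and Yang \cite{DY25} obtained the limit of the line ensemble $\lambda_k(N+\cdot,N)$ in the critical window, where $1-c$ is a fixed multiple of $N^{-1/3}$. Dimitrov, Serio and Yang \cite{DSY26} constructed the \emph{pinned half-space Airy line ensemble} $\hsai$, whose curves meet in pairs at the origin. Das, Dimitrov and Yang \cite[Theorem 1.5]{DDY26} then proved that $\hsai$ is the limit of all the curves for fixed $c<1$, and of all but the top curve for fixed $c>1$.

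\smallskip\noindent{\bf The two sides of the diagonal.} These line ensemble limits concern $\lambda_k(m,N)$ for $m\ge N$. The regions $m\le N$ and $m\ge N$ are not described by a common exact formula, and their joint behavior is left open in \cite[Section 1.1]{DDY26}.

\smallskip\noindent{\bf General boundary weights.} For other $\nu$, neither the Pfaffian structure nor the Gibbs property used in the above works is available. Ginsburg \cite{Gin23} showed, for general bulk and boundary weights with exponential tails and unbounded support, that $G_1(N,N)$ is asymptotically Gaussian in the supercritical phase. We know of no limit theorem for the lower curves in this generality, and of none for the whole subcritical phase, even for $G_1(N,N)$.

\smallskip
The {\bf purpose of this paper} is to determine exactly which laws $\nu$ lead to the pinned half-space Airy line ensemble, and to do so on both sides of the diagonal at once.

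\subsection{Main results}
We use the scaling of \cite{DDY26}, extended to negative times.

\begin{definition}\label{Def.Scaling}
Let $\sigma=q^{1/2}/(1-q)$ and $f=\frac12q^{1/3}(1+q)^{-2/3}$. For $i\in\mathbb N$ and $t\in\mathbb R$ set
\begin{align*}
\mathcal L^N_i(t)&=\sigma^{-1}N^{-1/3}\big(\lambda_i(N+tN^{2/3},N)-hN-htN^{2/3}/2\big),\\
\mathcal L^\infty_i(t)&=(2f)^{-1/2}\hsai_i(f|t|)-2^{-1/2}f^{3/2}t^2,
\end{align*}
where $\lambda_i(m,N)=0$ for $m\le0$. Weak convergence of line ensembles is taken in $C(\mathbb N\times\mathbb R)$ with the locally uniform topology.
\end{definition}

The only facts we need about $\hsai$ are the following.

\begin{proposition}\label{Prop.Input}
\begin{enumerate}
\item[(a)] If $\nu=\delta_0$, then $\mathcal L^N\Rightarrow\mathcal L^\infty$ in $C(\mathbb N\times[0,\infty))$.
\item[(b)] Almost surely $\hsai_1(0)=\hsai_2(0)$. This variable has a GSE Tracy--Widom law, so it is unbounded above. Moreover, $\hsai_1(t)$ converges in law as $t\to\infty$.
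\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is the case $c=0$ of \cite[Theorem 1.5]{DDY26}. Part (b) is contained in \cite[Theorems 1.23 and 1.26]{DSY26}.
\end{proof}

We write $X_N=\oP(a_N)$ when $X_N/a_N\to0$ in probability. Our main theorem is as follows.

\begin{theorem}\label{Thm.Main}
Let $q\in(0,1)$ and let $\nu$ be any probability measure on $[0,\infty)$.
\begin{enumerate}
\item[(a)] We have $\{\mathcal L^N_i\}_{i\ge1}\Rightarrow\{\mathcal L^\infty_i\}_{i\ge1}$ if and only if $\nu$ is subcritical and
\begin{equation}\label{Eq.Tail}
\lim_{x\to\infty}x^3\,\nu((x,\infty))=0.
\end{equation}
In this case, for every $i\ge1$,
\begin{equation}\label{Eq.CoupleA}
\max_{m,n\le N}|\lambda_i(m,n)-\lambda^0_i(m,n)|=\oP(N^{1/3}).
\end{equation}
\item[(b)] We have $\{\mathcal L^N_{i+1}\}_{i\ge1}\Rightarrow\{\mathcal L^\infty_i\}_{i\ge1}$ if and only if $\nu$ is supercritical. In this case, for every $i\ge1$ and $T>0$,
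\begin{equation}\label{Eq.CoupleB}
\max_{|m-N|\le TN^{2/3}}|\lambda_{i+1}(m,N)-\lambda^0_i(m,N)|=\oP(N^{1/3}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The curves $\mathcal L_i^\infty$ are even, so the two sides of the diagonal are asymptotically mirror images. By (\ref{Eq.CoupleA}) and (\ref{Eq.CoupleB}), the limit is carried by the same function of the bulk weights in both phases. Part (b) involves no moment assumption.
\end{remark}

Along a ray of boundary laws there is at most one critical point, and the subcritical phase contains laws with polynomial tails.

\begin{theorem}\label{Thm.Threshold}
Let $\xi\ge0$ be a random variable that is not almost surely zero. There is $\theta_c\in[0,\infty)$ such that the law of $\theta\xi$ is subcritical for $0\le\theta<\theta_c$ and supercritical for $\theta>\theta_c$. We have $\theta_c>0$ if and only if $\sup_{x>0}x^3\PP(\xi>x)<\infty$.
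\end{theorem}

\begin{remark}
In particular, some subcritical laws violate (\ref{Eq.Tail}). That condition plays the role of the tail condition of Lee and Yin \cite{LY14} for edge universality of Wigner matrices.
\end{remark}

For geometric boundary weights the parameter may vary with $N$.

\begin{theorem}\label{Thm.Geom}
Let $\nu=\Geom(c_Nq)$ with $c_N\in[0,q^{-1})$.
\begin{enumerate}
\item[(a)] If $N^{1/3}(1-c_N)\to\infty$, then $\{\mathcal L^N_i\}_{i\ge1}\Rightarrow\{\mathcal L^\infty_i\}_{i\ge1}$.
\item[(b)] If $N^{1/3}(c_N-1)\to\infty$, then $\{\mathcal L^N_{i+1}\}_{i\ge1}\Rightarrow\{\mathcal L^\infty_i\}_{i\ge1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $c_N$ constant and $t\ge0$ recovers \cite[Theorem 1.5]{DDY26}. The scale $N^{-1/3}$ is sharp, since inside the critical window the limit is a non-intersecting ensemble \cite{DY25}.
\end{remark}

\subsection{Key ideas and paper outline}
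We compare the given model with the model with zero diagonal, on the same bulk weights.

Section \ref{S2} is deterministic. We show that $k$ optimal chains can be rearranged so that they cross the diagonal at most $k$ times. As a result, the effect of the boundary on $G_k(m,n)$ is bounded by its effect on passage times between diagonal points. Section \ref{S3} treats the zero diagonal. There we prove the two-sided limit, and show that moving the boundary outward by $\rho N^{2/3}$ changes passage times by $O(\rho^{1/2}N^{1/3})$.

Section \ref{S4} contains the main argument. For subcritical $\nu$, convexity shows that an optimizer collects boundary weight $O(N^{1/3})$. This is the size of the fluctuations, so it is not enough by itself. We attach a thin band of fresh bulk weights on the other side of the diagonal. On each of many scales, a typical contact with the diagonal has a fixed chance of being bypassed through the band at no loss. This removes all but a small fraction of the boundary weight, and the band itself has a negligible effect. The same bypass argument leads to a finite-size criterion for $g(\nu)=h$, which gives the converse in Theorem \ref{Thm.Main}(a), and Theorem \ref{Thm.Threshold}.

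In Section \ref{S5} we prove Theorem \ref{Thm.Geom}. Part (b) uses the Burke property to realize pathwise the duality $c\leftrightarrow1/c$, which appears at the level of Gibbs measures in \cite[Section 7.4]{DDY26}. In Section \ref{S6} we prove Theorem \ref{Thm.Main}(b) by removing the chain that follows the diagonal, and inserting the corresponding chain for another boundary law. Two technical lemmas are proved in Appendix \ref{SA}.

\subsection{Related works and future directions}
Several of our tools come from earlier work. Squeezing a process between two others with the same limit is the mechanism of slow decorrelation \cite{CFP12}. Syed \cite[Lemma B.1]{Sye26} uses such a comparison to pass between endpoint conventions in the critical window. Improving a path on many scales is the strategy of Basu, Sidoravicius and Sly \cite{BSS14} for the slow bond problem. Localization of supercritical geodesics from a gap in time constants is due to Ginsburg \cite{Gin23}. Our tail bounds use log-concavity, an idea we take from Baslingker, Krishnapur and Madiman \cite{BKM24}. For exponential weights, Dauvergne and Zhang \cite{DZ26} proved convergence to the half-space directed landscape in the subcritical phase and in the critical window. Their theorem describes single-path passage times jointly in both endpoints.

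Theorem \ref{Thm.Main} shows that a critical law never has the pinned limit, but it does not identify what the limit is. We expect the ensemble of \cite{DY25} with parameter zero when $\nu$ has light tails, and we do not prove this. Our proofs also need the bulk weights to be geometric.

\section{Rearrangements of optimizers}\label{S2}
The results of this section hold for every symmetric array of non-negative weights.

\subsection{Definitions}
The \emph{width} of a set of cells is the size of its largest antichain. By Dilworth's theorem, the unions of $k$ chains are the sets of width at most $k$. An \emph{interval} is a possibly empty set $I=\iv{a,b}$. Put
$$\Delta(I)=\{(i,j):a\le j<i\le b\},\qquad\bar\Delta(I)=\{(i,j):a\le j\le i\le b\}.$$
Let $H^0_k(I)$ and $H_k(I)$ be the largest weights of sets of width at most $k$ in $\Delta(I)$ and in $\bar\Delta(I)$, respectively. Set
$$D_k(I)=H_k(I)-H^0_k(I),\qquad\bar H_k(I)=H_k(I)-kh|I|,\qquad\bar H^0_k(I)=H^0_k(I)-kh|I|.$$
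The functions $\bar H_k$ and $\bar H_k^0$ are superadditive over adjacent disjoint intervals. In any function of an interval, the arguments $(a,b)$ and $(n)$ stand for $\iv{a,b}$ and $\iv{1,n}$. We drop the subscript $k$ when $k=1$.

A cell $(i,j)$ is \emph{lower} if $i>j$, and it \emph{covers} $x\in\frac12\mathbb Z$ if $j<x<i$. For a finite set $A$ of lower cells, let $\alpha_A(x)$ be the width of the set of cells of $A$ that cover $x$. Note that $A\subseteq\Delta(a,b)$ if and only if $\alpha_A$ vanishes outside $(a,b)$.

We encode a finite set of cells by a triple $(A,B,Z)$. Here $A$ consists of its lower cells, $B$ of the mirror images of its cells with $i<j$, and $Z$ of its \emph{contacts}, that is, the $z$ for which it contains $(z,z)$. Two lower cells are incomparable exactly when the real intervals $[j,i]$ are strictly nested. A lower cell and the mirror image of a lower cell are incomparable exactly when the two lower cells cover a common point. A lower cell is incomparable with $(z,z)$ exactly when it covers $z$. Therefore
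\begin{equation}\label{Eq.Width}
\text{the width of }(A,B,Z)\text{ equals }\max\nolimits_x\big(\alpha_A(x)+\alpha_B(x)+\one_Z(x)\big).
\end{equation}

Consider the graph on $\{(u,v)\in\mathbb Z^2:u\ge v\ge0\}$ with edges directed from $(u,v)$ to $(u+1,v)$, $(u,v-1)$ and $(u+1,v-1)$. A \emph{height function} is a $\mathbb Z_{\ge0}$-valued function on this graph that drops by $0$ or $1$ along each edge. To the lower cell $(i,j)$ we attach the edge $(i-1,j)\to(i,j-1)$. Let $\phi_A(u,v)$ be the width of $A\cap\{i>u,\,j\le v\}$. Along an edge this quadrant loses a chain, so $\phi_A$ is a height function. It drops along the edge of every cell of $A$, and $\alpha_A(x)=\phi_A(\lfloor x\rfloor,\lceil x\rceil-1)$.

\subsection{Rearrangement lemmas}
We call $(A',B')$ a \emph{rearrangement} of $(A,B)$ if $\one_{A'}+\one_{B'}=\one_A+\one_B$. Rearranging preserves the total weight.

\begin{lemma}\label{Lem.Rearr}
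Let $A,B$ be finite sets of lower cells, and let $\phi,\psi$ be height functions with $\phi+\psi=\phi_A+\phi_B$. Then some rearrangement satisfies $\phi_{A'}\le\phi$ and $\phi_{B'}\le\psi$. In particular, each of the following can be achieved:
\begin{align}
\alpha_{A'}&\le\alpha_A\vee\alpha_B,&\alpha_{B'}&\le\alpha_A\wedge\alpha_B;\label{Eq.Exchange}\\
\alpha_{A'}&\le\lceil(\alpha_A+\alpha_B)/2\rceil,&\alpha_{B'}&\le\lfloor(\alpha_A+\alpha_B)/2\rfloor.\label{Eq.Halve}
\end{align}
\end{lemma}
\begin{proof}
Let $[\phi]$ be the set of cells along whose edge $\phi$ drops. Then $\one_{[\phi]}+\one_{[\psi]}=\one_{[\phi_A]}+\one_{[\phi_B]}\ge\one_A+\one_B$, so there is a rearrangement with $A'\subseteq[\phi]$ and $B'\subseteq[\psi]$. The edges of an antichain in $\{i>u,\,j\le v\}$ lie on one directed path from $(u,v)$. Hence $\phi_{A'}\le\phi$, and likewise $\phi_{B'}\le\psi$. The maximum, the minimum and the two rounded averages of $\phi_A$ and $\phi_B$ are height functions, which gives the last claim.
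\end{proof}

The next lemma bounds the number of diagonal crossings. Its proof reorients contours, as one does in the double-dimer model.

\begin{lemma}\label{Lem.Untangle}
Let $(A,B,Z)$ have width at most $k$, with $B\subseteq\Delta(n)$ and $Z\subseteq\iv{1,n}$. There is a rearrangement $(A',B')$ such that $B'\subseteq\Delta(n)$, the triple $(A',B',Z)$ has width at most $k$, and $\iv{1,n}$ splits into at most $k+1$ intervals $\iv{a,b}$, each having a $\kappa\in\iv{0,k}$ with
$$\alpha_{A'}+\one_Z\le\kappa\quad\text{and}\quad\alpha_{B'}\le k-\kappa\quad\text{on }[a,b].$$
\end{lemma}
\begin{proof}
We may assume $n\ge2$. Let $\Omega$ be the union of the squares $[i-1,i]\times[j-1,j]$ over $(i,j)\in\Delta(n)$. It is a disc, triangulated by our graph. Its boundary consists of a bottom side, a right side, and the staircase through the points $(\lfloor x\rfloor,\lceil x\rceil-1)$, $1\le x\le n$.

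Put $s=\phi_A+\phi_B$ and $\eta=\phi_A-\phi_B$. Call an edge \emph{odd} if $s$ drops by exactly $1$ along it. Then $\eta$ changes by $\pm1$ along odd edges and is constant along the others. Each triangle has zero or two odd edges. Joining their midpoints gives disjoint simple curves, each closed or with both ends on $\partial\Omega$. Every such curve separates $\Omega$, so any choice of a jump $\pm1$ across each curve defines a function $\eta'$ on the vertices of $\Omega$, normalized to vanish on the bottom side.

No curve meets the bottom side, where $s=0$. At most $k$ curves meet the right side, along which $s$ is monotone and at most $k$. For these curves, and for closed curves, we keep the jump of $\eta$. The curves that meet the right side cut the staircase into at most $k+1$ pieces. Each remaining curve has both ends in one piece, and in each piece these ends form a non-crossing matching. Such a matching pairs odd positions with even positions. We can therefore choose the jumps so that they alternate along each piece, starting with either sign. We choose this sign so that on the piece $\eta'$ takes values in $\{2\kappa-k-1,2\kappa-k\}$ for some integer $\kappa$.

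We have $\eta'=\eta$ on the bottom and right sides, and we set $\eta'=\eta$ outside $\Omega$. Let $\phi=(s+\eta')/2$ and $\psi=(s-\eta')/2$. Along each edge their drops are those of $\phi_A$ and $\phi_B$ in some order, and both vanish for $v=0$. So they are height functions, and $\psi=0$ for $u\ge n$. Lemma \ref{Lem.Rearr} gives $(A',B')$ with $B'\subseteq\Delta(n)$ and $\alpha_{A'}+\alpha_{B'}\le\alpha_A+\alpha_B$. On a piece of the staircase we have $s\le k-\one_Z$, whence $\phi\le\kappa-\one_Z$ and $\psi\le k-\kappa$ by integrality. This also forces $0\le\kappa\le k$.
\end{proof}

The \emph{depth} of a cell $(i,j)\in A$ is $\phi_A(i-1,j)$. It is the largest size of an antichain in $A$ in which this cell is innermost. Cells of equal depth form a chain, and a cell of depth $\kappa$ covers only points where $\alpha_A\ge\kappa$.

\begin{lemma}\label{Lem.Peel}
Suppose $\alpha_A+\one_Z\le\kappa$ on $[a,b]$, where $a\in Z$ and $b\in Z\cup\{\infty\}$. Let $S$ be the set of cells of $A$ of depth $\kappa$ that lie in $\Delta(a,b)$. Then $(S,\emptyset,Z\cap[a,b])$ is a chain, and $\alpha_{A\setminus S}\le\kappa-1$ on $[a,b]$.
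\end{lemma}
\begin{proof}
A cell of depth $\kappa$ covers no point of $Z\cap[a,b]$, which gives the first claim. If an antichain of size $\kappa$ in $A$ covers $x\in[a,b]$, then its innermost cell has depth exactly $\kappa$. This cell covers $x$ but neither $a$ nor $b$, so it belongs to $S$.
\end{proof}

\subsection{The effect of the boundary weights}

\begin{proposition}\label{Prop.Det}
\begin{enumerate}
\item[(a)] $\lambda_{2i-1}(n,n)=H_i(n)-H_{i-1}(n)$ and $\lambda_{2i}(n,n)=H^0_i(n)-H^0_{i-1}(n)$.
\item[(b)] If $I$ is split into intervals $I_s$, then $D_k(I)\le\sum_sD_k(I_s)$. The sum may be restricted to those $I_s$ that contain a contact of a given optimizer for $H_k(I)$.
\item[(c)] $0\le G_k(m,n)-G^0_k(m,n)\le(k+1)\max\{D_\kappa(I):\kappa\le k,\ I\subseteq\iv{1,m\wedge n}\}$.
\end{enumerate}
\end{proposition}
Part (a) is a pathwise form of the fact, which goes back to \cite{BR01a,BR01b}, that the law of the even rows does not depend on $c$.
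\begin{proof}
For (a) we show $G_k(n,n)=H_{\lceil k/2\rceil}(n)+H^0_{\lfloor k/2\rfloor}(n)$. The inequality $\ge$ follows from (\ref{Eq.Width}). For the converse, apply (\ref{Eq.Halve}) to an optimizer $(A,B,Z)$. If $k$ is odd, then $(A',\emptyset,Z)$ has width at most $\lceil k/2\rceil$ and $B'$ has width at most $\lfloor k/2\rfloor$. If $k$ is even, the same holds with $A'$ and $B'$ interchanged.

Next, suppose $\alpha_A+\one_Z\le\kappa$ on $[a,b]$, and let $S$ be an optimizer for $H^0_\kappa(a,b)$. Apply (\ref{Eq.Exchange}) to $(A,S)$. Then $(S',\emptyset,Z\cap[a,b])$ lies in $\bar\Delta(a,b)$ and has width at most $\kappa$, so
$$W(A)+\sum\nolimits_{z\in Z\cap[a,b]}d_z\le W(A')+D_\kappa(a,b).$$
Also, $\alpha_{A'}\le\kappa$ on $[a,b]$ and $\alpha_{A'}\le\alpha_A$ elsewhere. Thus the contacts in $[a,b]$ can be eliminated at a cost of at most $D_\kappa(a,b)$. Doing so on each $I_s$ with $\kappa=k$ proves (b). For (c), assume $m\ge n$ by symmetry, apply Lemma \ref{Lem.Untangle} to an optimizer, and eliminate the contacts on each of its intervals. By (\ref{Eq.Width}) the width remains at most $k$.
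\end{proof}

\section{The model with zero diagonal}\label{S3}
Here we derive from Proposition \ref{Prop.Input} the estimates on the bulk that are used later. From now on $C$ denotes constants that depend only on $q$ and $k$, and all random choices are made by fixed measurable rules.

\subsection{Tail estimates}
For $\nu=\Geom(cq)$ and $M\ge0$, the partitions $\mu^j=\lambda(n+j,n)$, $0\le j\le M$, form a Pfaffian Schur process; see \cite{BR01a} and \cite[Proposition 4.3]{DDY26}. Their joint law is proportional to
\begin{equation}\label{Eq.Schur}
c^{\mu^0_1-\mu^0_2+\mu^0_3-\cdots}\cdot\prod\nolimits_{j=1}^Ms_{\mu^j/\mu^{j-1}}(q)\cdot s_{\mu^M}(q,\dots,q),
\end{equation}
where the last Schur polynomial has $n$ variables. The next lemma is deduced from this formula in Appendix \ref{SA}.

\begin{lemma}\label{Lem.LogC}
Let $\nu=\Geom(cq)$, let $n$ be even, and let $m\ge n$. Suppose $\PP(|\lambda_i(m,n)-x|\le s)\ge\eta$ for some $x\in\mathbb R$, $s\ge1$ and $\eta>0$. Then $\PP(|\lambda_i(m,n)-x|>ys)\le C_\eta e^{-y/C_\eta}$ for all $y\ge0$, where $C_\eta$ depends only on $\eta$.
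\end{lemma}

Put $Y^0_k(I)=|I|^{-1/3}\max_{I'\subseteq I}|\bar H^0_k(I')|$, where the maximum is over subintervals.

\begin{proposition}\label{Prop.Zero}
\begin{enumerate}
\item[(a)] The variables $n^{-1/3}\bar H^0_k(n)$ converge weakly to some $\chi_k$, and their means converge. The variable $\chi_1$ is unbounded above.
\item[(b)] $\PP(Y^0_k(I)>y)\le Ce^{-y/C}$ for all $I$ and $y\ge0$.
\item[(c)] If $n$ is even and $0\le r\le n^{2/3}$, then $\EE G^0_k(n+r,n)\ge kh(n+r/2)-Cn^{1/3}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{Prop.Input}, the variables $n^{-1/3}(\lambda^0_i(n+r,n)-h(n+r/2))$ with $0\le r\le n^{2/3}$ form a tight family for each $i$. By Lemma \ref{Lem.LogC} they have uniform exponential tails for even $n$. This gives (c). Using Proposition \ref{Prop.Det}(a), and monotonicity for odd $n$, it also gives (a) and the bound $\PP(|\bar H^0_k(n)|>yn^{1/3})\le Ce^{-y/C}$.

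For (b) we may assume $|I|$ is a power of $2$. Outside an event of probability $C'e^{-y/C}$, every dyadic subinterval of length $2^{-p}|I|$, $p\ge0$, has $\bar H^0_k\ge-(y+Cp)(2^{-p}|I|)^{1/3}$. Each $I'\subseteq I$ is a disjoint union of dyadic intervals with at most two of each length. Superadditivity then gives $\bar H^0_k(I')\ge-C'(y+1)|I|^{1/3}$ for all $I'$. The matching upper bound follows, because $\bar H^0_k(I')$ is at most $\bar H^0_k(I)$ minus the values on the two components of $I\setminus I'$.
\end{proof}

\subsection{Convergence on both sides of the diagonal}
We repeatedly use the following observation.

\begin{lemma}\label{Lem.Sandwich}
Let $X_N,X_N'$ be random continuous functions on a compact interval, or random variables, with the same weak limit. If $\sup(X_N-X_N')_+=\oP(1)$, then $\sup|X_N-X_N'|=\oP(1)$.
\end{lemma}
\begin{proof}
Every subsequential joint limit satisfies $X\le X'$ and $X\overset{d}{=}X'$, so $X=X'$.
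\end{proof}

Fix $k$ and $T$, and let $N_\pm=N\pm\lfloor N^{3/4}\rfloor$. For a function $X$ of two integers define the profiles
$$X[n](t)=N^{-1/3}\big(X(n+t,n)-kh(n+t/2)\big),\qquad t\in\iv{0,TN^{2/3}}.$$
When taking weak limits we regard them as continuous functions of $tN^{-2/3}$.

\begin{proposition}\label{Prop.TwoSided}
We have $\max_{N_-\le n\le N_+}\max_t|G^0_k[n](t)-G^0_k[N](t)|=\oP(1)$. Consequently, if $\nu=\delta_0$, then $\mathcal L^N\Rightarrow\mathcal L^\infty$ in $C(\mathbb N\times\mathbb R)$.
\end{proposition}
\begin{proof}
For $n\le n'$, the difference $G^0_k(n'+t,n')-G^0_k(n+t,n)$ is at least the largest weight of $k$ chains in $\Delta(n+1,n')+(t,0)$, which is a copy of $H^0_k(n'-n)$. By Proposition \ref{Prop.Zero}(b) and a union bound, with probability tending to one we have $G^0_k[n](t)\le G^0_k[n'](t)+N^{-1/12}\log^2N$ for all $t$ and all $N_-\le n\le n'\le N_+$. The profiles $G^0_k[N_-]$ and $G^0_k[N_+]$ have the same weak limit, so Lemma \ref{Lem.Sandwich} proves the first claim. The second follows from Proposition \ref{Prop.Input}(a), since by symmetry $G^0_k(N-t,N)-kh(N-t/2)=N^{1/3}G^0_k[N-t](t)$.
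\end{proof}

\subsection{Widening the half-space}
Keep the weights of the lower cells, and give the cells with $i\le j$ \emph{fresh} i.i.d.\ $\Geom(q^2)$ weights, independent of $W$. In this array, let $\tilde H^r_k(n)$ be the largest weight of a set of width at most $k$ in $\{(i,j)\in\iv{1,n}^2:j-i<r\}$. Clearly $\tilde H^r_k(n)\ge H^0_k(n)$. Let $F^r(I)$ be the largest weight of a chain in $\{(i,j)\in I^2:0<j-i<r\}$, minus $h|I|$. The process $F^\infty$ is a copy of $\bar H^0$ that is independent of $W$.

\begin{lemma}\label{Lem.Widen}
If $rn^{-2/3}\to\rho\in(0,\infty)$, then $\limsup_nn^{-1/3}\EE[\tilde H^r_k(n)-H^0_k(n)]\le C\rho^{1/2}$.
\end{lemma}
\begin{proof}
Let $L=2\lceil r^{3/2}\rceil$ and $n'=n+2L+r$. Consider the lower cells in each of the boxes
$$(0,L+r]\times(0,L],\quad(L+r,L+r+n]\times(L,L+n],\quad(L+r+n,n']\times(L+n,n'].$$
These three regions lie in $\Delta(n')$, and each precedes the next in the partial order. The second is a translate of the domain of $\tilde H^r_k(n)$. The third is the image of the first under $(i,j)\mapsto(n'+1-j,n'+1-i)$. By (\ref{Eq.Halve}), the first contains a set of width at most $k$ and weight at least $G^0_{2k}(L+r,L)/2$. Proposition \ref{Prop.Zero}(c) now gives $\EE\tilde H^r_k(n)-khn\le\EE\bar H^0_k(n')+CL^{1/3}$. Finally, $\EE\bar H^0_k(n')-\EE\bar H^0_k(n)\le C(n'-n)^{1/3}+o(n^{1/3})$ by Proposition \ref{Prop.Zero}(a).
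\end{proof}

The following bound on transversal fluctuations is proved in Appendix \ref{SA}.

\begin{lemma}\label{Lem.Confine}
For each $\eps>0$ there is $K(\eps)$ such that $\PP(F^r(I)\ne F^\infty(I))\le\eps$ whenever $r\ge K(\eps)|I|^{2/3}$.
\end{lemma}

\begin{lemma}\label{Lem.Scales}
For all $M,\eps>0$ there is $m\ge2$ with the following property. If $L_1\ge m$ and $L_{i}\ge mL_{i-1}$ for $2\le i\le m$, then with probability at least $1-\eps$ some $i$ satisfies $\bar H^0(L_i)\ge ML_i^{1/3}$.
\end{lemma}
\begin{proof}
With $L_0=0$ we have $\bar H^0(L_i)\ge\bar H^0(L_{i-1})+\bar H^0(L_{i-1}+1,L_i)$. The second terms are independent over $i$. By Proposition \ref{Prop.Zero}(a), for large $m$ each of them exceeds $(M+1)L_i^{1/3}$ with a probability bounded below in terms of $M$ and $q$. The first terms are all at least $-L_i^{1/3}$ outside an event of probability $Cme^{-m^{1/3}/C}$.
\end{proof}

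\section{The subcritical phase}\label{S4}
In this section we prove Theorems \ref{Thm.Main}(a) and \ref{Thm.Threshold}. We use the notation
$$D^*(I)=\max_{I'\subseteq I}D(I'),\qquad Y(I)=|I|^{-1/3}\max_{I'\subseteq I}\bar H(I'),\qquad d^*(I)=\max_{z\in I}d_z.$$
These variables are non-negative, and they are independent over disjoint intervals. Condition (\ref{Eq.Tail}) implies $d^*(n)=\oP(n^{1/3})$.

\subsection{Upper tail estimates}

\begin{lemma}\label{Lem.Upper}
\begin{enumerate}
\item[(a)] For any $\nu$, $y>0$ and $m\in\mathbb N$, $\PP(D^*(I)>2my,\ d^*(I)\le y)\le\PP(D^*(I)>y)^m$.
\item[(b)] If $g(\nu)=h$, then $\EE D^*(I)\le C|I|^{1/3}$ and $\PP(Y(I)>y,\ d^*(I)\le|I|^{1/3})\le Ce^{-y/C}$.
\item[(c)] Let $\nu$ possibly depend on $n$, with $g(\nu)=h$. Suppose that $d^*(n)=\oP(n^{1/3})$, and that $D_k(\lceil n/P\rceil)=\oP(n^{1/3})$ for each $P\in\mathbb N$. Then $\max_{I\subseteq\iv{1,n}}D_k(I)=\oP(n^{1/3})$.
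\end{enumerate}
\end{lemma}
\begin{proof}
(a) We follow the proof of the Hoffmann-J{\o}rgensen inequality. Let $\tau_0=\min I-1$, and let $\tau_{i+1}$ be the least $b$ with $D^*(\tau_i+1,b)>y$. By independence, $\PP(\tau_m\in I)\le\PP(D^*(I)>y)^m$. If $\tau_m\notin I$, then every $I'\subseteq I$ splits into at most $m$ intervals with $D\le y$ and at most $m-1$ singletons. Since $D(\{z\})=d_z$, the claim follows from Proposition \ref{Prop.Det}(b).

(b) Superadditivity and $\bar H\ge\bar H^0$ give $D^*(I)\le\bar H(I)+3Y^0(I)|I|^{1/3}$, and $\EE\bar H(I)\le0$ by (\ref{Eq.g}). This proves the first bound. The second follows from Markov's inequality, part (a), Proposition \ref{Prop.Zero}(b), and $Y(I)\le Y^0(I)+|I|^{-1/3}D^*(I)$.

(c) Cover $\iv{1,n}$ by $P$ consecutive intervals $I_s$ of length $\lceil n/P\rceil$. For $I\subseteq I_s$ we have $D_k(I)\le k\bar H(I)-\bar H^0_k(I)$. So by Proposition \ref{Prop.Det}(b), the maximum in question is at most
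$$\sum\nolimits_sD_k(I_s)+2\max\nolimits_s\big(kY(I_s)+Y^0_k(I_s)\big)|I_s|^{1/3}.$$
The sum is $\oP(n^{1/3})$. The last term is at most $CP^{-1/3}(\log P)n^{1/3}$ with probability at least $1-1/P-o(1)$. Now let $P\to\infty$.
\end{proof}

\subsection{Good scales}
Let $\Gamma$ be a chain in $\{i\ge j\}$ with contact set $Z$. For $x\le b$ in $Z$, define the \emph{excess} $e(x,b)=W(\Gamma\cap\bar\Delta(x,b))-h(b-x+1)$. For contacts $x\le b\le b'$,
\begin{equation}\label{Eq.Excess}
e(x,b)\le\bar H(x,b),\qquad e(x,b')\le e(x,b)+e(b,b')+h.
\end{equation}

Fix $J,\ell\in\mathbb N$. A \emph{block} is an interval of length $2^J\ell$. Halving it repeatedly gives a binary tree of \emph{nodes}, whose \emph{leaves} have length $\ell$. A leaf is \emph{visited} if it meets $Z$. A level $p\in\iv{0,J-1}$ is \emph{active} for a contact $x$ if $x$ lies in the left half of a node of length $2^{p+1}\ell$ whose right half $R_p$ meets $Z$. This depends only on the leaf of $x$. Given $M>0$, an active level $p$ is \emph{good} for $x$ if some $b\in Z\cap R_p$ satisfies
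\begin{equation}\label{Eq.Good}
2^{p-600}\ell\le b-x+1\le2^{p+1}\ell,\qquad e(x,b)\le M(b-x+1)^{1/3}.
\end{equation}

One can recover a visited leaf from a node containing it and from its active levels inside that node. Indeed, descend from the node, going left at active levels, and at other levels going right exactly when the right half meets $Z$. Since $\sum_{i\le J/100}\binom Ji\le2^{J/10}$, we conclude:
\begin{equation}\label{Eq.Count}
\begin{gathered}
\text{a node contains at most $2^{J/10}$ visited leaves}\\
\text{that have at most $J/100$ active levels inside it.}
\end{gathered}
\end{equation}

\begin{lemma}\label{Lem.Good}
There is $M\ge1$, depending only on $q$, such that the following holds if $g(\nu)=h$ and $J\ge600$. For each block $I$, outside an event of probability at most $2^{-J}+\PP(d^*(I)>\ell^{1/3})$:
\begin{enumerate}
\item[(i)] every leaf $\Lambda$ has $Y(\Lambda)\le MJ$;
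\item[(ii)] for every chain, each contact in $I$ has at most $J/200$ active levels that are not good.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde Y(Q)=Y(Q)\one\{d^*(Q)\le\ell^{1/3}\}$. By Lemma \ref{Lem.Upper}(b) there is $a=a(q)>0$ with $\EE e^{2a\tilde Y(Q)}\le2$ whenever $|Q|\ge\ell$. Fix a leaf $\Lambda$, and levels $p_1<\dots<p_m$ at which $\Lambda$ lies in the left half. The intervals $R_{p_0}:=\Lambda,R_{p_1},\dots,R_{p_m}$ are disjoint and ordered from left to right. Let $Q_i$ be the smallest interval containing $R_{p_{i-1}}\cup R_{p_i}$, so that $|Q_i|\le2^{p_i+1}\ell$. The $Q_i$ with $i$ of a given parity are disjoint. By the Cauchy--Schwarz inequality, $\EE\exp(a\sum_i\tilde Y(Q_i))\le2^J$. There are at most $4^J$ choices of the leaf and the levels. Hence for some $C_1=C_1(q)$, outside an event of the stated probability, all choices satisfy $Y(\Lambda)\le C_1J$ and $\sum_iY(Q_i)\le C_1J$.

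Now let $x\in\Lambda$ be a contact with active levels $p_1<\dots<p_m$. Pick $b_i\in Z\cap R_{p_i}$ and put $u_i=(2^{p_i}\ell)^{-1/3}e(x,b_i)_+$. By (\ref{Eq.Excess}),
$$u_i\le2\sum\nolimits_{j\le i}2^{-(i-j)/3}(Y(Q_j)+h),\qquad\text{so}\qquad\sum\nolimits_iu_i\le C_2J$$
for some $C_2=C_2(q)$. Discard the index $i=1$, the indices with $p_i-p_{i-1}>600$, and those with $u_i>600C_2$. Each of these three classes has at most $J/600$ elements. For the remaining indices, $b_i-x+1\ge|R_{p_{i-1}}|\ge2^{p_i-600}\ell$, and (\ref{Eq.Good}) holds once $M\ge600\cdot2^{200}C_2$.
\end{proof}

We fix this $M$ for the rest of the section.

\subsection{Bypassing the diagonal}

\begin{proposition}\label{Prop.Bypass}
If $\nu$ is subcritical and satisfies (\ref{Eq.Tail}), then $D_k(n)=\oP(n^{1/3})$ for every $k$.
\end{proposition}
\begin{proof}
The proof has three steps. The first sets up a comparison with the widened model, the second shows that each contact is likely to be bypassed, and the third concludes.

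\step{1} Let $(A,\emptyset,Z)$ be an optimizer for $H_k(n)$, and put $\mu=\sum_{z\in Z}d_z$. Multiplying the boundary weights by $1+\beta$ raises its weight to $H_k(n)+\beta\mu$. It is a union of $k$ chains, so for small $\beta$, subcriticality and (\ref{Eq.g}) give $\EE H_k(n)+\beta\EE\mu\le khn$. By Proposition \ref{Prop.Zero},
\begin{equation}\label{Eq.Mass}
\EE\mu\le C\beta^{-1}n^{1/3}.
\end{equation}
The cells of depth $k$ in $A$, together with the contacts $Z$, form a chain $\Gamma$. Let $e$ be its excess. Suppose $I_1,I_2,\dots$ are disjoint intervals with endpoints in $Z$. Delete from the optimizer all diagonal cells and the sets $\Gamma\cap\Delta(I_s)$, and add the fresh chains that realize $F^r(I_s)$. By Lemma \ref{Lem.Peel} and (\ref{Eq.Width}), the result has width at most $k$. Therefore
\begin{equation}\label{Eq.Bypass}
H_k(n)-\tilde H^r_k(n)\le\sum_{z\in Z\setminus\bigcup_sI_s}d_z+\sum_s\big(e(I_s)-F^r(I_s)\big).
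\end{equation}

\step{2} Fix $\rho,\eps>0$ and let $r=\lceil\rho n^{2/3}\rceil$. Take $m$ from Lemma \ref{Lem.Scales} for $M$ and $\eps$. Next take $P\in\mathbb N$ with $K(\eps/m)(2/P)^{2/3}\le\rho$, then $J$ large in terms of all these constants, and finally $n$ large. Let $\ell=\lceil2^{-J}n/P\rceil$, and cover $\iv{1,n}$ by $P$ consecutive blocks. By Lemma \ref{Lem.Confine}, every interval $I$ inside a block has $\PP(F^r(I)\ne F^\infty(I))\le\eps/m$.

Let $E$ be the event that the conclusions of Lemma \ref{Lem.Good} hold in every block. By (\ref{Eq.Tail}), $\limsup_n\PP(E^c)\le P2^{-J}\le\eps$. We condition on $W$ and assume that $E$ occurs, so that only the fresh weights are random. Call a visited leaf \emph{sparse} if it has at most $J/100$ active levels. By (\ref{Eq.Count}) there are at most $P2^{J/10}$ sparse leaves.

Let $x$ be a contact in a leaf that is not sparse. A \emph{detour} for $x$ is an interval $\iv{x,b}$ with $x\le b\in Z$ and $F^r(x,b)\ge e(x,b)$. The contact $x$ has more than $J/200$ good levels. As $J$ and $n$ are large, (\ref{Eq.Good}) provides $m$ intervals $\iv{x,b}$ with $e(x,b)\le M(b-x+1)^{1/3}$ whose lengths satisfy the hypothesis of Lemma \ref{Lem.Scales}. So $x$ has a detour with conditional probability at least $1-2\eps$.

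Let $x$ be a contact in a sparse leaf, and let $b$ be the last contact in this leaf. Here we call $\iv{x,b}$ a detour for $x$ if $F^r(x,b)\ge-J\ell^{1/3}$. By Proposition \ref{Prop.Zero}(b), this again has conditional probability at least $1-2\eps$. By Lemma \ref{Lem.Good}(i), such a detour has $e(x,b)-F^r(x,b)\le(M+1)J\ell^{1/3}$.

\step{3} Select a detour for the first contact that has one. Then do the same among the contacts to the right of this detour, and so on. The selected intervals are disjoint, they cover every contact that has a detour, and at most one of them starts in each sparse leaf. By (\ref{Eq.Bypass}), on $E$ we have
$$\EE\big[(H_k(n)-\tilde H^r_k(n))_+\,\big|\,W\big]\le2\eps\mu+P2^{J/10}(M+1)J\ell^{1/3}\le2\eps\mu+\eps n^{1/3}.$$
Since $\eps$ is arbitrary, (\ref{Eq.Mass}) shows that $(H_k(n)-\tilde H^r_k(n))_+=\oP(n^{1/3})$ for every $\rho>0$. Applying Lemma \ref{Lem.Widen} and letting $\rho\to0$ completes the proof.
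\end{proof}

\subsection{A finite-size criterion}
We first show that, with zero boundary weights, nearly optimal chains rarely touch the diagonal.

\begin{lemma}\label{Lem.Sparse}
Let $\eps>0$, let $J$ be large in terms of $\eps$, let $\ell$ be large in terms of $J$, and put $n=2^J\ell$. With probability at least $1-\eps$, every chain in $\bar\Delta(n)$ whose lower cells have total weight at least $H^0(n)-\ell^{1/3}$ visits at most $2^{J/4}$ leaves.
\end{lemma}
\begin{proof}
Take $\nu=\delta_0$. Suppose that the conclusions of Lemma \ref{Lem.Good} hold and that some chain $\Gamma$ violates the claim. Whenever a level $p$ is good for the first contact $x$ of a visited leaf, \emph{mark} the node of length $2^{p+1}\ell$ that contains $x$. Assign to each visited leaf the smallest marked node containing it, or the whole block if there is none. Inside that node the leaf has at most $J/200+1$ active levels. If every level had fewer than $2^{J/8}$ marked nodes, then (\ref{Eq.Count}) would bound the number of visited leaves by $(J2^{J/8}+1)2^{J/10}\le2^{J/4}$. So for some $p$ there are at least $2^{J/8}$ marked nodes of length $L=2^{p+1}\ell$. Call this event $E_p$.

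Each of these nodes contains an interval $I$ as in (\ref{Eq.Good}). By Proposition \ref{Prop.Zero}(a) and Lemma \ref{Lem.Confine}, there are $K,c_1>0$, depending only on $q$, such that $\PP(F^r(I)\ge(M+1)|I|^{1/3})\ge c_1$ for $r=\lceil KL^{2/3}\rceil$ and large $\ell$. Replacing $\Gamma$ by the fresh chain on those $I$ where this increases the weight, we find that on $E_p$
$$\EE\big[\tilde H^r(n)-H^0(n)\,\big|\,W\big]\ge\big(c_12^{-201}2^{J/8}-1\big)L^{1/3}.$$
On the other hand, $\tilde H^r(n)-H^0(n)$ is non-negative, and by Lemma \ref{Lem.Widen} its mean is at most $CL^{1/3}$ for large $\ell$. Thus $\PP(E_p)\le C2^{-J/8}$, and the claim fails with probability at most $2^{-J}+CJ2^{-J/8}$.
\end{proof}

\begin{proposition}\label{Prop.Criterion}
There are $\eps,\tau>0$ and $J,\ell_0\in\mathbb N$, depending only on $q$, with the following property. Suppose that for some integer $\ell_1\ge\ell_0$ we have $\nu((x,\infty))\le\tau x^{-3}$ for all $x\ge\eps\ell_1^{1/3}$, and
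\begin{equation}\label{Eq.Criterion}
\PP\big(D^*(n)>\eps n^{1/3}\big)\le1/4
\end{equation}
for $n=2^p\ell_1$ with $0\le p<J$. Then $g(\nu)=h$.
\end{proposition}
\begin{proof}
Choose $J$ so large that $2^{31}J2^{-J/12}\le1/2$ and that Lemma \ref{Lem.Sparse} holds, with $J-30$ in place of $J$ and failure probability $2^{-40}$, for all $\ell$ at least some $\ell_0$. Put $\eps=2^{-J}/(4J)$ and $\tau=\eps^32^{-J}/8$. It suffices to prove (\ref{Eq.Criterion}) for all $n=2^p\ell_1$, since $D(n)/n\to g(\nu)-h$ almost surely. We argue by induction on $p$.

Write $n=2^J\ell$, and assume (\ref{Eq.Criterion}) at the sizes $\ell$ and $2^{-30}n$. Split $\iv{1,n}$ into $2^{30}$ blocks $I$ of length $2^{J-30}\ell$, with leaves $\Lambda$ of length $\ell$. Consider the event that the conclusion of Lemma \ref{Lem.Sparse} holds in every block, and that
$$d^*(n)\le\eps\ell^{1/3},\qquad\max\nolimits_\Lambda D^*(\Lambda)\le2J\eps\ell^{1/3},\qquad\max\nolimits_ID^*(I)\le60\cdot2^{-10}\eps n^{1/3}.$$
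By Lemma \ref{Lem.Upper}(a), it fails with probability at most $2^{-10}+1/8+2^{-J}+2^{-30}<1/4$. We show that on this event $D^*(n)\le\eps n^{1/3}$.

Fix a block $I$ and an optimizer for $H(I)$. Choose contacts $z_1<\dots<z_m$, one from each visited leaf, and let $z_0,z_{m+1}$ be the endpoints of $I$. Each leaf meets at most two of the intervals $\iv{z_i,z_{i+1}}$. So Proposition \ref{Prop.Det}(b) gives $\sum_iD(z_i,z_{i+1})\le2\sum_\Lambda D^*(\Lambda)\le\ell^{1/3}$, and hence
$$\sum\nolimits_iH^0(z_i,z_{i+1})\ge\sum\nolimits_iH(z_i,z_{i+1})-\ell^{1/3}\ge H(I)-\ell^{1/3}\ge H^0(I)-\ell^{1/3}.$$
The optimizers for the terms on the left, together with the contacts $z_1,\dots,z_m$, form a chain. Therefore $m\le2^{J/4}$, and Proposition \ref{Prop.Det}(b) gives $D(I)\le2^{J/4}\cdot2J\eps\ell^{1/3}$. Finally,
$$D^*(n)\le\sum\nolimits_ID(I)+2\max\nolimits_ID^*(I)\le\big(2^{31}J2^{-J/12}+120\cdot2^{-10}\big)\eps n^{1/3}\le\eps n^{1/3}.\qedhere$$
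\end{proof}

\subsection{Proofs of Theorems \ref{Thm.Main}(a) and \ref{Thm.Threshold}}

\begin{proof}[Proof of Theorem \ref{Thm.Main}(a)]
Let $\nu$ be subcritical and satisfy (\ref{Eq.Tail}). Proposition \ref{Prop.Bypass}, Lemma \ref{Lem.Upper}(c) and Proposition \ref{Prop.Det}(c) give (\ref{Eq.CoupleA}). The convergence then follows from Proposition \ref{Prop.TwoSided}.

Conversely, assume $\mathcal L^N\Rightarrow\mathcal L^\infty$. By Propositions \ref{Prop.Input}(b) and \ref{Prop.Det}(a), $D(n)=\lambda_1(n,n)-\lambda_2(n,n)=\oP(n^{1/3})$. In particular $g(\nu)=h$. Suppose $\nu((x,\infty))\ge\eta x^{-3}$ for some $\eta>0$ along a sequence $x\to\infty$, and put $n=\lfloor\delta x^3\rfloor$. Forcing a chain through the largest boundary weight gives
$$D(n)\ge d^*(n)-h-3Y^0(n)n^{1/3}.$$
For a small fixed $\delta\in(0,1)$ and large $x$, we have $h+3Y^0(n)n^{1/3}\le x/2$ with probability at least $1/2$. Independently, $d^*(n)>x$ with probability at least $1-e^{-\eta\delta/2}$. So $D(n)\ge n^{1/3}/2$ with probability bounded below, a contradiction. This proves (\ref{Eq.Tail}).

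Now Lemma \ref{Lem.Upper}(c) gives $D^*(n)=\oP(n^{1/3})$. With the constants of Proposition \ref{Prop.Criterion}, choose $\ell_1\ge\ell_0$ so that $\PP(D^*(n)>\eps n^{1/3}/2)\le1/8$ for $n\ge\ell_1$, and $\PP(2d_1>x)\le\tau x^{-3}$ for $x\ge\eps\ell_1^{1/3}$. Multiplying the boundary weights by $1+\beta$ raises $D^*(n)$ by at most $\beta(d_1+\dots+d_n)$. The proposition involves finitely many $n$, so it applies to the law of $(1+\beta)d_1$ for small $\beta$. Hence $\nu$ is subcritical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Threshold}]
The time constant of $\theta\xi$ is non-decreasing in $\theta$ and at least $\theta\EE\xi$. Let $\theta_c$ be the supremum of the $\theta$ for which it equals $h$. This proves the first claim. If $\sup_xx^3\PP(\xi>x)<\infty$, then Proposition \ref{Prop.Criterion} applies with $\ell_1=\ell_0$ for all small $\theta$, since $D^*(n)\le d_1+\dots+d_n$. So $\theta_c>0$. Conversely, if $0<\theta<\theta_c$, then $\EE d^*(n)\le\EE D^*(n)\le Cn^{1/3}$ by Lemma \ref{Lem.Upper}(b). Thus $\PP(d^*(n)>2Cn^{1/3})\le1/2$, which forces $\PP(\theta\xi>2Cn^{1/3})\le1/n$ for all $n$.
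\end{proof}

\section{Geometric boundary weights}\label{S5}
This section proves Theorem \ref{Thm.Geom}. Throughout, $\nu=\Geom(cq)$ and $G=G_1$.

\subsection{The dual array}
For an array $X$ on a quadrant, with last passage function $G^X$ extended by zero, define
$$X'_{i,j}=\min\big(G^X(i-1,j),G^X(i,j-1)\big)-G^X(i-1,j-1).$$
By the matrix-ball description of RSK \cite[Section 4.2]{Ful97}, the function $\lambda_{i+1}$ of $X$ equals the function $\lambda_i$ of $X'$.

Let $c\ge1$. Extend $W$ to a symmetric array $W^+$ on $\mathbb Z_{\ge0}^2$, with $w_{0,0}=0$ and independent $w_{i,0}\sim\Geom(q/c)$ for $i\ge1$. The array $\hat W=(W^+)'$ vanishes on the axes, and we view it as an array on $\mathbb Z_{\ge1}^2$. We mark the quantities of $W^+$ with a plus and those of $\hat W$ with a hat. Adding a row or a column can only increase each row of the RSK shape, so
\begin{equation}\label{Eq.DualUpper}
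\lambda_{i+1}(m,n)\le\lambda^+_{i+1}(m,n)=\hat\lambda_i(m,n).
\end{equation}
The next lemma is the Burke property \cite{BCS06} of the stationary half-space model \cite{BFO20,BC23}.

\begin{lemma}\label{Lem.Burke}
The array $\hat W$ has the law of our model with $\nu=\Geom(q/c)$, and $G^+(n,n)=\sum_{z=1}^n(w_{z,z}+\hat w_{z,z})$.
\end{lemma}
\begin{proof}
If $a\sim\Geom(q/c)$ and $b\sim\Geom(qc)$ are independent, then $a\wedge b\sim\Geom(q^2)$ is independent of $a-b$. So for an independent $w\sim\Geom(q^2)$, the triple $((a-b)_++w,(b-a)_++w,a\wedge b)$ has the law of $(a,b,w)$. At a lower cell, this map sends the incoming horizontal and vertical increments of $G^+$ and the weight to the outgoing increments and the entry of $\hat W$.

Suppose that the increments $G^+(i,j-1)-G^+(i-1,j-1)$, $i\ge j$, are i.i.d.\ $\Geom(q/c)$ and independent of the earlier rows of $\hat W$. This holds for $j=1$. By symmetry the first of them is $\hat w_{j,j}$, and $G^+(j,j)-G^+(j,j-1)=w_{j,j}\sim\Geom(qc)$. Applying the map successively at $(j+1,j),(j+2,j),\dots$ shows that row $j$ of $\hat W$ has the required law and that the hypothesis holds for $j+1$. Summing the two increments at the diagonal gives the formula.
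\end{proof}

By the lemma, $\EE G^+(n,n)=g_cn$, where
$$g_c=\frac{qc}{1-qc}+\frac q{c-q}=h+\frac{q(1+q)(c-1)^2}{(1-q)(c-q)(1-qc)}.$$
Since $G\le G^+$, the case $c=1$ and monotonicity show that $g(\Geom(cq))=h$ for all $c\le1$. In particular $\EE\hat\lambda_1(n,n)\le hn$. For $c>1$, apply Proposition \ref{Prop.Det}(a),(b) to $W^+$ and the splitting $\{0\}\cup\iv{1,n}$. This gives $D(n)\ge\lambda^+_1(n,n)-\lambda^+_2(n,n)=G^+(n,n)-\hat\lambda_1(n,n)$, and so
\begin{equation}\label{Eq.MeanSuper}
\EE\bar H(n)\ge(g_c-h)n-Cn^{1/3}\qquad\text{for }c>1.
\end{equation}

\subsection{Proof of Theorem \ref{Thm.Geom}(a)}
Let $c<1$ and $n\ge2i$, and put $x_a=\lambda_a(n,n)-a$. By (\ref{Eq.Schur}) and the Weyl dimension formula, the law of $\lambda(n,n)$ is proportional to $c^{\lambda_1-\lambda_2+\cdots}q^{|\lambda|}\prod_{a<b\le n}(x_a-x_b)$. Condition on $\bar x=(x_{2i-1}+x_{2i})/2$ and on the other $x_a$. The gap $y=\lambda_{2i-1}-\lambda_{2i}$ then ranges over an initial segment of the non-negative integers of one parity, with weight
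$$c^y(y+1)\prod\nolimits_{a\ne2i-1,2i}\big((\bar x-x_a)^2-(y+1)^2/4\big).$$
The product is positive and decreasing in $y$. So $y$ is stochastically dominated by the law proportional to $c^y(y+1)$ on this parity class, whose mean is at most $C/(1-c)$. By Proposition \ref{Prop.Det}(a), $\EE D_k(n)\le C/(1-c_N)=o(N^{1/3})$ for all $n\ge2k$. Also $g(\nu)=h$, and $d^*(2N)=\oP(N^{1/3})$. The claim now follows from Lemma \ref{Lem.Upper}(c) with $n=2N$, and Propositions \ref{Prop.Det}(c) and \ref{Prop.TwoSided}. \qed

\subsection{Proof of Theorem \ref{Thm.Geom}(b)}
Part (a) applies to $\hat W$, so it suffices to show that (\ref{Eq.DualUpper}) is asymptotically an equality. We do this by showing that $W'$ and $\hat W$ agree along optimal chains of $\hat W$.

\step{1} Let $\Phi=G^+-G$, and let $u\le v$ be cells with $\Phi(u)\ne\Phi(v)$. Take a pair of optimal up-right paths for the larger of the sums $G^+(v)+G(u)$ and $G^+(u)+G(v)$. If the paths met, exchanging their final parts would show that the other sum is at least as large. So they are disjoint, and $G^+_2(v)\ge G^+(v)+G(u)$. Equivalently, $\hat\lambda_1(v)\ge G(u)$. Applying this to $v-(1,1)$ and its two upper neighbors gives
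\begin{equation}\label{Eq.Agree}
w'_v=\hat w_v\qquad\text{whenever}\qquad G(v-(1,1))>\hat\lambda_1(v).
\end{equation}

\step{2} Choose even integers $a=o(N)$ with $a(c_N-1)^2N^{-1/3}\to\infty$. By (\ref{Eq.MeanSuper}), $N^{-1/3}\EE\bar H(a)\to\infty$. Lemma \ref{Lem.LogC} then forces $\PP(|\bar H(a)|\le yN^{1/3})\to0$ for each $y$. Since $\bar H(a)\ge\bar H^0(a)=\oP(N^{1/3})$, we get $N^{-1/3}(G(a,a)-ha)\to\infty$ in probability.

Let $\check G_k(m,N)$ and $\check\lambda_k(m,N)$ be computed from $\hat W$ in the box $\iv{a+1,m}\times\iv{a+1,N}$. By part (a), both $\hat\lambda_i$ and $\check\lambda_i+ha$ converge to $\mathcal L^\infty$ under the scaling of Definition \ref{Def.Scaling}. Fix $k$ and $T$. With probability tending to one,
\begin{equation}\label{Eq.Separate}
G(a,a)+\check\lambda_k(m,N)-\max\nolimits_{i,j\le2N}\hat w_{i,j}>\hat\lambda_1(m,N)\qquad\text{for all }|m-N|\le TN^{2/3}.
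\end{equation}

\step{3} Assume (\ref{Eq.Separate}). Split an optimizer for $\check G_k(m,N)$ into $k$ disjoint chains, and let $v_1<v_2<\cdots$ be one of them. Its $\hat W$-weight is at least $\check\lambda_k(m,N)$, because the others weigh at most $\check G_{k-1}(m,N)$. The definition of $W'$ and superadditivity give
$$G(v_s-(1,1))\ge G(a,a)+\sum\nolimits_{s'<s}w'_{v_{s'}},\qquad\hat\lambda_1(v_s)\le\hat\lambda_1(m,N)-\sum\nolimits_{s'>s}\hat w_{v_{s'}}.$$
By (\ref{Eq.Agree}), (\ref{Eq.Separate}) and induction on $s$, we have $w'_{v_s}=\hat w_{v_s}$ for all $s$. Next, the largest $W'$-weight of $k$ chains in $\iv{1,a}^2$ is $\sum_{i=1}^k\lambda_{i+1}(a,a)\ge\sum_{i=1}^k\lambda_{2i}(a,a)=H^0_k(a)$. Together with (\ref{Eq.DualUpper}), this yields
$$H^0_k(a)+\check G_k(m,N)\le\sum\nolimits_{i=1}^k\lambda_{i+1}(m,N)\le\hat G_k(m,N)\qquad\text{for all }|m-N|\le TN^{2/3}.$$
The outer terms have the same scaling limit. By Lemma \ref{Lem.Sandwich}, $\lambda_{i+1}(m,N)-\hat\lambda_i(m,N)=\oP(N^{1/3})$ uniformly in this range of $m$, which proves the claim. \qed

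\section{The supercritical phase}\label{S6}
In this section we prove Theorem \ref{Thm.Main}(b). Fix $k$ and $T$, put $V=G_{k+1}-G_1$, and recall the profiles $X[n](t)$ and the numbers $N_\pm$ from Section \ref{S3}.

\subsection{Removing the top chain}

\begin{definition}
Let $m\ge n$. A \emph{relaxed configuration} consists of a set $A$ of lower cells in $\iv{1,m}\times\iv{1,n}$, a set $B\subseteq\Delta(n)$, and a splitting of $\iv{1,n}$ into at most $2k+2$ intervals, some of which are called \emph{gaps}, such that:
\begin{enumerate}
\item[(i)] $\alpha_A+\alpha_B\le k+1$ everywhere, and $\alpha_A\le k$ on $(n,\infty)$;
\item[(ii)] each interval $\iv{a,b}$ that is not a gap has a $\kappa\in\iv{0,k}$ with $\alpha_A\le\kappa$ and $\alpha_B\le k-\kappa$ on $[a,b]$.
\end{enumerate}
Let $U(m,n)$ be the maximum of $W(A)+W(B)-\sum_{\text{gaps }Q}H(Q)$ over relaxed configurations.
\end{definition}

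\begin{lemma}\label{Lem.Remove}
For $m\ge n$ we have $G^0_k(m,n)\le U(m,n)$ and $V(m,n)\le U(m,n)$.
\end{lemma}
\begin{proof}
Lemma \ref{Lem.Untangle} turns an optimizer for $G^0_k(m,n)$ into a relaxed configuration without gaps. This is the first inequality.

For the second, take an optimizer $(A,B,Z)$ for $G_{k+1}(m,n)$. By (\ref{Eq.Width}) we may assume $Z=\{z\in\iv{1,n}:\alpha_A(z)+\alpha_B(z)\le k\}$. Then $1\in Z$; let $z^*=\max Z$. For $z\in\iv{z^*+1,n}$ we have $\alpha_A(z)+\alpha_B(z)=k+1$, and each of $\alpha_A,\alpha_B$ is at least as large at $z\pm\frac12$ as at $z$. So both are constant on $[z^*+\frac12,n+\frac12]$. Since $\alpha_B(n+\frac12)=0$, we get $B\subseteq\Delta(z^*)$.

Apply Lemma \ref{Lem.Untangle} with $k+1$ and $z^*$ in place of $k$ and $n$. Shrink each resulting interval that meets $Z$ to the interval between its first and last contacts. Declare the intervals between consecutive shrunken intervals to be gaps. Remove the chain given by Lemma \ref{Lem.Peel} on each shrunken interval, and also the one on $[z^*,\infty)$ with $\kappa=k+1$. What remains is a relaxed configuration, in which $\iv{z^*+1,n}$ is not a gap. The removed cells, together with optimizers for $H(Q)$ on the gaps, form a single chain in $\iv{1,m}\times\iv{1,n}$. So the removed weight is at most $G_1(m,n)-\sum_QH(Q)$.
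\end{proof}

\subsection{Inserting the top chain}
Suppose $h<g'<g(\nu)$. Splitting an interval into pieces of a large fixed length, truncating, and applying Hoeffding's inequality shows that $\PP(H(I)<g'|I|)$ decays exponentially in $|I|$. Hence, with probability tending to one,
\begin{equation}\label{Eq.LD}
H(I)\ge g'|I|-\log^2N\qquad\text{for all }I\subseteq\iv{1,2N}.
\end{equation}
We also use an upper tail bound of Johansson \cite[Section 2]{Joh00}: in an $\ell\times\ell$ square of i.i.d.\ $\Geom(q^2)$ weights, the last passage time exceeds $h\ell+y\ell^{1/3}$ with probability at most $Ce^{-y/C}$.

\begin{lemma}\label{Lem.Insert}
If $\nu$ is supercritical, then $\max(U[n](t)-V[n'](t))_+=\oP(1)$. The maximum is over $t\in\iv{0,TN^{2/3}}$ and $n,n'\in\iv{N_-,N_+}$ with $n'-n\ge N^{3/4}/2$.
\end{lemma}
\begin{proof}
Put $m=n+t$, $m'=n'+t$ and $r=\lceil N^{1/10}\rceil$. Starting from an optimal relaxed configuration for $(m,n)$, we build $k+1$ chains in $\iv{1,m'}\times\iv{1,n'}$. Step 1 localizes geodesics, Step 2 treats the rows up to $n$, and Step 3 treats the remaining rows.

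\step{1} With probability tending to one, (\ref{Eq.LD}) and the following statements hold in $\iv{1,2N}^2$.
\begin{itemize}
\item Every bulk weight is at most $\log^2N$.
\item For all $\ell$ and $\kappa\le k+1$, in every translate of $\Delta(\ell)$ made of lower cells, the largest weight of $\kappa$ chains is within $\ell^{1/3}\log^2N$ of $\kappa h\ell$.
\item Every chain of lower cells in an $\ell\times\ell$ square weighs at most $h\ell+\ell^{1/3}\log^2N$.
\end{itemize}
We work on this event, with $N$ large. Consider an optimizer for $H(I)$, and let $a<b$ be consecutive among its contacts and the endpoints of $I$. Its part in $\Delta(a,b)$ could be replaced by any chain in $\bar\Delta(a+1,b-1)$. So $H(a+1,b-1)\le H^0(a,b)$, which forces $b-a<r$. Thus the optimizer lies in $\{i-j<r\}$.

Let $\gamma$ be an optimal up-right path for $G_1(m',n')$. By reflection we take it in $\{i\ge j\}$. Up to its last contact $z^*$, it lies in $\{i-j<r\}$ by the above. The same replacement gives $H(z^*+1,n')\le H^0(z^*,m')$. So $n'-z^*=O(N^{2/3})$, and in particular $z^*>n$. Let $\gamma^-$ and $\gamma^+$ be the parts of $\gamma$ in the rows $j\le n$ and $j>n$.

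\step{2} Fix $P\ge2$ and cover $\iv{1,N_+}$ by $P$ consecutive \emph{grid intervals} of length $\lceil N_+/P\rceil$. Cut the non-gap intervals of the configuration along this grid, and call the results \emph{pieces}. For a piece $I$ with index $\kappa$, let $(S,\emptyset,Z_I)$ be an optimizer for $H_{\kappa+1}(I)$. Apply (\ref{Eq.Exchange}) to $(A,S)$, replace $A$ by $A'$, and add the contacts $Z_I$. Then $\alpha_{A'}+\one_{Z_I}\le\kappa+1$ on $[\min I,\max I]$, and $\alpha_{A'}\le\alpha_A$ elsewhere. The discarded set $S'$ lies in $\Delta(I)$ and has width at most $\kappa$. So the weight grows by at least
$$H_{\kappa+1}(I)-H^0_\kappa(I)\ge H(I)-\big(H^0_\kappa(I)-H^{>r}_\kappa(I)\big).$$
Here $H^{>r}_\kappa(I)$ is the largest weight of $\kappa$ chains in $\Delta(I)\cap\{i-j>r\}$, and we used Step 1.

For $I=\iv{a,b}$ the last region is $\Delta(a,b-r)+(r,0)$. So for each grid interval, Proposition \ref{Prop.Zero}(a) and Lemma \ref{Lem.Sandwich} show that the error $H^0_\kappa(I)-H^{>r}_\kappa(I)$ is $\oP(N^{1/3})$. At most $4k+4$ pieces are proper subsets of grid intervals. For them we apply Proposition \ref{Prop.Zero}(b) to the grid intervals, both in $W$ and in its shift by $(r,0)$. Altogether, with probability at least $1-1/P-o(1)$, the total error is at most $\mathcal E=CP^{-1/3}(\log P)N^{1/3}$ for all configurations simultaneously.

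A cell of $\gamma^-$ that is not in $\bar\Delta(I)$ for any piece or gap $I$ covers $\max I+\frac12$ for one of them. Each such point is covered by at most $r^2$ cells with $i-j<r$. So the sum of $H(I)$ over all pieces and gaps is at least $W(\gamma^-)-o(N^{1/3})$. We have thus built a set $\Sigma\subseteq\iv{1,m}\times\iv{1,n}$ of width at most $k+1$, whose lower cells covering $n+\frac12$ have width at most $k$, with
\begin{equation}\label{Eq.Sigma}
W(\Sigma)\ge U(m,n)+W(\gamma^-)-\mathcal E-o(N^{1/3}).
\end{equation}

\step{3} Put $u=t+r$ and $\Theta(a,b)=\Delta(a,b)+(u,0)$. If $\gamma$ meets the line $i-j=u$, let $(b+u,b)$ be its first cell there, and discard the later cells of $\gamma^+$. This cell comes after the last contact, so $n<b\le n'-r$. The discarded cells are lower cells in a square of side $n'-b+1$, and they weigh at most $h(n'-b)+o(N^{1/3})$. If $\gamma$ misses the line, set $b=n'-r$ and discard nothing.

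Take the union of $\Sigma$, the retained part of $\gamma^+$, $k$ optimal chains in $\Theta(n+1,b)$, and $k+1$ optimal chains in $\Theta(b+1,n'-r)$. These four sets are disjoint and lie in $\iv{1,m'}\times\iv{1,n'}$. An antichain that meets the fourth set is contained in it. An antichain that meets the third avoids $\Sigma$. In an antichain that meets $\gamma^+$, all cells of $\Sigma$ are lower and cover $n+\frac12$. So the union has width at most $k+1$. By Step 1 and (\ref{Eq.Sigma}),
$$G_{k+1}(m',n')\ge U(m,n)+G_1(m',n')+kh(n'-n)-\mathcal E-o(N^{1/3}),$$
uniformly in $t$, $n$ and $n'$. Letting $N\to\infty$ and then $P\to\infty$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{Thm.Main}(b)}
Let $\nu$ be supercritical. Choose $c>1$ and $g'$ with $g_c<g'<g(\nu)$. On the same bulk weights, consider a second model with boundary law $\Geom(cq)$, and mark its quantities with a superscript $c$. It is supercritical by (\ref{Eq.MeanSuper}). By $G\le G^+$, Lemma \ref{Lem.Burke} and the Chernoff bound, with probability tending to one we have $H^c(I)\le g'|I|+\log^2N$ for all $I\subseteq\iv{1,2N}$. With (\ref{Eq.LD}), this gives $U\le U^c+(4k+4)\log^2N$.

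Write $\lesssim$ for an inequality that holds up to an $\oP(1)$ error, uniformly in $t$ and in $n\in\iv{N-TN^{2/3},N}$. Lemmas \ref{Lem.Remove} and \ref{Lem.Insert} give
$$G^0_k[N_-]\le U[N_-]\lesssim V[n]\le U[n]\lesssim U^c[n]\lesssim V^c[N_+].$$
The outer terms have the same weak limit, by Proposition \ref{Prop.Input}(a) and Theorem \ref{Thm.Geom}(b). By Lemma \ref{Lem.Sandwich} and Proposition \ref{Prop.TwoSided}, $V[n](t)-G^0_k[n](t)=\oP(1)$ uniformly. The choices $n=N$ and $n=N-t$ give (\ref{Eq.CoupleB}), and the convergence follows from Proposition \ref{Prop.TwoSided}.

Conversely, suppose $g(\nu)=h$. By Lemma \ref{Lem.Upper}(b) and Proposition \ref{Prop.Zero}, there is a continuity point $y$ of the law of $\chi_1$ such that $x=hN+yN^{1/3}$ satisfies $\PP(H(N)>x)\le1/2$ for all $N$. An optimizer for $H_2(N)$ splits into two disjoint chains: its lower cells of depth $1$, and the rest. Each of them weighs at least $H_2(N)-H(N)=\lambda_3(N,N)$. The van den Berg--Kesten inequality, which holds on general product spaces \cite{AGH18}, bounds the probability that two events occur on disjoint sets of coordinates by the product of their probabilities. Thus
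$$\PP(\lambda_3(N,N)>x)\le\PP(H(N)>x)\,\PP(H^0(N)>x)\le\tfrac12\PP(\lambda_2(N,N)>x).$$
If $\{\mathcal L^N_{i+1}\}_{i\ge1}\Rightarrow\mathcal L^\infty$, then by Proposition \ref{Prop.Input}(b) this becomes $\PP(\chi_1>y)\le\frac12\PP(\chi_1>y)$ in the limit. That is impossible, as $\chi_1$ is unbounded above. \qed

\appendix
\section{Technical lemmas}\label{SA}

\subsection{Proof of Lemma \ref{Lem.LogC}}
We may assume $i\le n$. Expand (\ref{Eq.Schur}), with $M=m-n$, over interlacing sequences of partitions, and record the entries that are not identically zero as a vector $x$. The admissible vectors are the non-negative integer vectors that satisfy certain inequalities between pairs of coordinates. For $c=0$ these include $\mu^0_{2j-1}=\mu^0_{2j}$. They form a distributive lattice, and the weight $\omega(x)$ is the exponential of a linear function, so $\omega(x)\omega(y)=\omega(x\wedge y)\omega(x\vee y)$. As $n$ is even, adding the all-ones vector $\one$ preserves admissibility and multiplies $\omega$ by $q^n$.

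Let $\Omega_l$ be the set of admissible vectors with $\mu^M_i=l$. It contains $l\one$ for every $l\ge0$. If $x\in\Omega_{l-1}+\one$ and $y\in\Omega_{l+1}$, then $x\wedge y\in\Omega_l$ and $x\vee y\in\Omega_l+\one$. The four functions theorem \cite{AD78} states that $\omega(\mathcal X)\omega(\mathcal Y)\le\omega(\mathcal X\wedge\mathcal Y)\omega(\mathcal X\vee\mathcal Y)$ for any subsets $\mathcal X,\mathcal Y$ of the lattice. Hence $\omega(\Omega_{l-1})\omega(\Omega_{l+1})\le\omega(\Omega_l)^2$. So the mass function $\pi$ of $\lambda_i(m,n)$ is positive and log-concave on $\mathbb Z_{\ge0}$.

By assumption, some integer $l$ within distance $s$ of the given center has $\pi(l)\ge\eta/(3s)$. Let $\delta=\lceil2/\pi(l)\rceil\le7s/\eta$. Since the total mass is one, log-concavity gives $\pi(l\pm\delta)\le\pi(l)/2$, and then $\pi(l\pm j)\le2^{-j/\delta}\pi(l)$ for $j\ge\delta$. Summing over $j$ and using $\delta\pi(l)\le3$ proves the lemma. \qed

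\subsection{Proof of Lemma \ref{Lem.Confine}}
Let $\gamma$ be an optimal up-right path in $\Delta(\ell)$ from $(2,1)$ to $(\ell,\ell-1)$, and let $r=\lceil K\ell^{2/3}\rceil$. It suffices to find $K$ such that, for all large $\ell$, the path meets the line $i-j=r$ with probability at most $\eps$. Small $\ell$ are then handled by enlarging $K$.

Put $X=\max_{1\le b\le\ell}\big(G^0_1(b+r,b)-h(b+r/2)\big)$. Let $X'$ be the same variable for the array reflected by $(i,j)\mapsto(\ell+1-j,\ell+1-i)$ on $\iv{1,\ell}^2$. If $\gamma$ meets the line, then cutting it there gives $\bar H^0(\ell)\le X+X'+h$. Extending a chain through $\Delta(b+1,\ell)+(r,0)$ gives
$$X\le G^0_1(\ell+r,\ell)-h(\ell+r/2)+\ell^{1/3}\mathsf Y,$$
where $\mathsf Y$ is a copy of $Y^0(\ell)$. By Proposition \ref{Prop.Input}, $\ell^{-1/3}(G^0_1(\ell+r,\ell)-h(\ell+r/2))\Rightarrow\sigma\mathcal L^\infty_1(K)$, and this limit tends to $-\infty$ in probability as $K\to\infty$. Since $\mathsf Y$ and $\ell^{-1/3}\bar H^0(\ell)$ are tight and $X'\overset{d}{=}X$, the claim follows. \qed

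\begin{thebibliography}{DDY26}
\bibitem[AD78]{AD78} R. Ahlswede and D. E. Daykin, An inequality for the weights of two families of sets, their unions and intersections, \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978).
\bibitem[AGH18]{AGH18} R. Arratia, S. Garibaldi and A. W. Hales, The van den Berg--Kesten--Reimer operator and inequality for infinite spaces, \emph{Bernoulli} 24 (2018).
\bibitem[BC23]{BC23} G. Barraquand and I. Corwin, Stationary measures for the log-gamma polymer and KPZ equation in half-space, \emph{Ann. Probab.} 51 (2023).
\bibitem[BCS06]{BCS06} M. Bal\'azs, E. Cator and T. Sepp\"al\"ainen, Cube root fluctuations for the corner growth model associated to the exclusion process, \emph{Electron. J. Probab.} 11 (2006).
\bibitem[BFO20]{BFO20} D. Betea, P. L. Ferrari and A. Occelli, Stationary half-space last passage percolation, \emph{Comm. Math. Phys.} 377 (2020).
\bibitem[BKM24]{BKM24} J. Baslingker, M. Krishnapur and M. Madiman, Log-concavity in one-dimensional Coulomb gases and related ensembles, arXiv:2412.15116.
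\bibitem[BR01a]{BR01a} J. Baik and E. M. Rains, Algebraic aspects of increasing subsequences, \emph{Duke Math. J.} 109 (2001).
\bibitem[BR01b]{BR01b} J. Baik and E. M. Rains, The asymptotics of monotone subsequences of involutions, \emph{Duke Math. J.} 109 (2001).
\bibitem[BR01c]{BR01c} J. Baik and E. M. Rains, Symmetrized random permutations, in \emph{Random matrix models and their applications}, MSRI Publ. 40 (2001).
\bibitem[BSS14]{BSS14} R. Basu, V. Sidoravicius and A. Sly, Last passage percolation with a defect line and the solution of the slow bond problem, arXiv:1408.3464.
\bibitem[CFP12]{CFP12} I. Corwin, P. L. Ferrari and S. P\'ech\'e, Universality of slow decorrelation in KPZ growth, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012).
\bibitem[DDY26]{DDY26} S. Das, E. Dimitrov and Z. Yang, Pinning in non-critical half-space geometric last passage percolation, arXiv:2603.24616.
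\bibitem[DSY26]{DSY26} E. Dimitrov, C. Serio and Z. Yang, The pinned half-space Airy line ensemble, arXiv:2601.04546.
\bibitem[DY25]{DY25} E. Dimitrov and Z. Yang, Half-space Airy line ensembles, arXiv:2505.01798.
\bibitem[DZ26]{DZ26} D. Dauvergne and L. Zhang, The directed landscape in half-space, arXiv:2604.10020.
\bibitem[Ful97]{Ful97} W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.
\bibitem[Gin23]{Gin23} V. Ginsburg, Pinning, diffusive fluctuations, and Gaussian limits for half-space directed polymer models, arXiv:2312.11439.
\bibitem[Gre74]{Gre74} C. Greene, An extension of Schensted's theorem, \emph{Adv. Math.} 14 (1974).
\bibitem[Joh00]{Joh00} K. Johansson, Shape fluctuations and random matrices, \emph{Comm. Math. Phys.} 209 (2000).
\bibitem[LY14]{LY14} J. O. Lee and J. Yin, A necessary and sufficient condition for edge universality of Wigner matrices, \emph{Duke Math. J.} 163 (2014).
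\bibitem[Sye26]{Sye26} F. Syed, From the persymmetric to the half-space Airy sheet, arXiv:2612.06261.
\end{thebibliography}

\end{document}
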